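\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,array}
\usepackage[all]{xy}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\XD}{\mathfrak{D}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Supp}{\operatorname{Supp}}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{case}[subsection]{}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{assumption}[subsection]{Assumption}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{example}[subsection]{Example}
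\renewcommand\labelenumi{{\rm (\roman{enumi})}}

\title[Degenerations and anticanonical divisors]
{Log canonical degenerations of del Pezzo surfaces via anticanonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Prokhorov's classification of $\QQ$-Gorenstein smoothable
log canonical del Pezzo surfaces of Picard number one that are not log terminal.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. By a \emph{del Pezzo surface} we mean a normal projective
surface $X$ such that $-K_X$ is an ample $\QQ$-Cartier divisor.
A \emph{$\QQ$-Gorenstein smoothing} of $X$ is a proper flat family $\XX\to\XD$ over a disk
with central fiber $X$, smooth general fiber $\XX_t$, and $\QQ$-Cartier canonical
divisor $K_{\XX}$. Such families arise in the minimal model program and in
compactifications of moduli spaces. The log terminal case was studied in
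\cite{Manetti} and \cite{HP}, and log canonical degenerations of $\PP^2$ in \cite{Hacking}.
Our aim is a simple proof of the following theorem of Prokhorov. The symbols in the table
are explained in \ref{graphs} and \ref{fibers}.

\begin{theorem}[{\cite[Theorem 1.1]{Prokhorov}}]\label{main}
Let $X$ be a log canonical del Pezzo surface with $\rho(X)=1$ that has a
$\QQ$-Gorenstein smoothing, and suppose that a point $o\in X$ is not log terminal.
Then the minimal resolution $\eta\colon Y\to X$ carries a rational curve fibration
$\varphi\colon Y\to T$ over a smooth curve such that exactly one $\eta$-exceptional curve $C$
dominates $T$. This curve is a section and has discrepancy $-1$.
Every singular point of $X$ other than $o$ is Du Val of type $\rA$,
and one of the following cases holds.
\begin{center}
\small\setlength{\extrarowheight}{4pt}\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|c|c|c|c|c|c}
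&$(o\in X)$&$X\setminus\{o\}$&$\rho(Y)$&$K_X^2$&\textup{singular fibers}&$n$\\\hline
$1^o$&$\mathrm{Ell}_n$&$\varnothing$&$2$&$n$&$\varnothing$&$n\le9$\\
$2^o$&$[n;[2]^4]$&$4\rA_1$&$10$&$n-2$&$4\mathrm{(I_2)}$&$3\le n\le6$\\
$3^o$&$[n,2,2;[2]^4]$&$2\rA_1$&$10$&$n-2$&$2\mathrm{(I_2)},\mathrm{(II)}$&$3\le n\le8$\\
$4^o$&$[2,2,n,2,2;[2]^4]$&$\varnothing$&$10$&$n-2$&$2\mathrm{(II)}$&$3\le n\le10$\\
$5^o$&$[n;[3]^3]$&$3\rA_2$&$11$&$n-1$&$3\mathrm{(I_3)}$&$2,3,4$\\
$6^o$&$[n;[2],[4]^2]$&$\rA_1,2\rA_3$&$12$&$n-1$&$\mathrm{(I_2)},2\mathrm{(I_4)}$&$2,3$\\
$7^o$&$[2;[2],[3],[6]]$&$\rA_1,\rA_2,\rA_5$&$13$&$1$&$\mathrm{(I_2)},\mathrm{(I_3)},\mathrm{(I_6)}$&
\end{tabular}
\end{center}
Conversely, every case is realized, with the possible exception of $3^o$ for
$5\le n\le 8$ and $4^o$ for $5\le n\le 10$.
\end{theorem}

The proof in \cite{Prokhorov} begins with local restrictions on the germ $(o\in X)$.
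These use the classifications of log canonical surface singularities and of terminal threefold
singularities, Kawakita's work on indices of canonical threefold singularities
\cite{Kawakita}, and Wahl's inequality for smoothable cusps \cite{Wahl}.
The fibration is then found by running the minimal model program on a dlt modification.

None of these ingredients is needed here. By semicontinuity, a smoothable $X$ satisfies
$h^0(-K_X)\ge K_X^2+1$. Our main observation is that a non-log terminal point
forces the opposite inequality, whatever the Picard number.

\begin{theorem}\label{inequality}
Let $X$ be a rational log canonical del Pezzo surface that is not log terminal. Then
\[
h^0(X,-K_X)\le K_X^2+1.
\]
If equality holds, then all singular points of $X$ but one are Du Val.
\end{theorem}

This follows from the adjunction formula, because every anticanonical divisor on $Y$ is
connected and non-reduced. If equality holds and $\rho(X)=1$, the moving part of $|-K_Y|$
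defines $\varphi$, and the fixed part determines the singular fibers. The type of $o$ is read off
at the end. The bounds on $n$ come from the vanishing cycles of the Du Val
points and, in one case, from the dimension of $\Aut(X)$. We do not reprove the local
results of \cite{Prokhorov}.

Several ideas are borrowed. The use of semicontinuity of $h^0(-K)$ together with a ruling of $Y$
appears in \cite{Manetti} and \cite[\S 8]{Hacking}. The moving and fixed parts of
$|-K|$ and the connectedness of its members are used in \cite[Theorem 5.1]{HP} for log
terminal surfaces. Irrational del Pezzo surfaces were described in \cite{Fujisawa}.
Surfaces of Picard number one that are already known to have a ruling with a single horizontal
exceptional section are treated in general in \cite[\S 4]{PP}. Our examples combine Pinkham's degeneration
to the cone \cite{Pinkham} with the cyclic actions and invariant curves of
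\cite[\S 5]{Prokhorov}, and modify a sextic from \cite[\S 7]{Prokhorov}.
For recent work on the local smoothing problem behind the two excepted ranges
see \cite{Simonetti} and \cite{PS}; we do not use it.

Sect.~\ref{sect-prelim} fixes notation, and Sect.~\ref{sect-examples} contains the examples.
Theorem~\ref{inequality} is proved in Sect.~\ref{sect-anti}.
In Sect.~\ref{sect-dP} we reduce Theorem~\ref{main} to rational surfaces, which are treated in
Sect.~\ref{sect-fibrations} and~\ref{sect-degrees}.

\section{Singularities and singular fibers}\label{sect-prelim}

Our terminology is that of \cite{KM}.

\begin{notation}\label{notation}
Let $X$ be a log canonical del Pezzo surface and $\eta\colon Y\to X$ its minimal
resolution. \emph{Exceptional} always means $\eta$-exceptional, so a $(-1)$-curve is never
exceptional. Put
\[
P:=-\eta^*K_X=-(K_Y+\Delta),\qquad \Delta=\sum\delta_AA,\qquad d:=K_X^2=P^2 .
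\]
The divisor $P$ is nef, and has degree zero exactly on the exceptional curves. We have
$0\le\delta_A\le1$, and $\Supp\Delta$ is the full preimage of the set of non-Du Val singular points.
Comparing the divisors of a rational $2$-form on $X$ and on $Y$ gives a bijection
\begin{equation}\label{bijection}
|-K_X|\longrightarrow|-K_Y|,\qquad D_X\longmapsto\eta^*D_X+\Delta .
\end{equation}
\end{notation}

\begin{case}\label{rational}
Suppose that $X$ is rational. Since $H^1(\OOO_Y)=0$ and $H^2(\OOO_X)=H^0(K_X)^\vee=0$,
the Leray sequence shows that $X$ has rational singularities. Recall that a rational surface
singularity is $\QQ$-factorial, that it is Gorenstein only if it is Du Val, and that its
exceptional set is a tree of smooth rational curves with normal crossings
\cite{Artin}, \cite{Lipman}. Hence there are $\rho(Y)-\rho(X)$ exceptional curves, and over a
non-log terminal point some $\delta_A$ equals $1$. For an exceptional curve $A$ with $A^2=-r$, the
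equality $P\cdot A=0$ reads
\begin{equation}\label{adjunction}
\sum_B\delta_B=2-r(1-\delta_A),
\end{equation}
where $B$ runs over the other exceptional curves meeting $A$, which we call its \emph{neighbors}.
\end{case}

\begin{case}\label{graphs}
A singularity is of type $\mathrm{Ell}_n$ if its exceptional set is a smooth elliptic curve of
self-intersection $-n$. The other symbols denote trees of smooth rational curves.
In type $[n;[r_1],\dots,[r_s]]$, disjoint curves of self-intersections $-r_1,\dots,-r_s$ are
attached to a $(-n)$-curve; exponents indicate repetition. In type $[n_1,\dots,n_s;[2]^4]$, two
$(-2)$-curves are attached to each end of a chain with self-intersections $-n_1,\dots,-n_s$.
\end{case}

\begin{case}\label{fibers}
A singular fiber $F$ of a rational curve fibration on a smooth surface is a normal crossing tree of
smooth rational curves with negative self-intersections. Contracting a $(-1)$-curve in it gives
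again a fiber, and $K\cdot F=-2$. Therefore:
\begin{itemize}
\item[(a)] a $(-1)$-curve in $F$ meets at most two other components, and its multiplicity is the sum
of theirs;
\item[(b)] the multiplicities of the $(-1)$-curves in $F$ add up to at least $2$.
\end{itemize}
The fibers in Theorem~\ref{main} have the following dual graphs. Here $\square$ is the section,
$\bullet$ is a $(-1)$-curve, the vertex marked $r$ is a $(-r)$-curve, and the others are
$(-2)$-curves. In $\mathrm{(I}_r)$ there are $r-1$ vertices to the right of $\bullet$.
\[
\xymatrix@R=9pt@C=20pt{
\mathrm{(I}_r)&\square\ar@{-}[r]&\overset{r}{\circ}\ar@{-}[r]&\bullet\ar@{-}[r]&\circ\ar@{-}[r]&\cdots\ar@{-}[r]&\circ\\
\mathrm{(II)}&\square\ar@{-}[r]&\circ\ar@{-}[r]&\circ\ar@{-}[r]\ar@{-}[d]&\circ\ar@{-}[r]&\bullet\\
&&&\circ}
\]
\end{case}

\section{Examples of smoothable surfaces}\label{sect-examples}

We use the standard fact that a del Pezzo surface with Du Val singularities is smoothable
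(see e.g.\ \cite[Proposition 3.1]{HP}). It allows us to work with partial smoothings.

\begin{lemma}\label{limit}
Let a normal surface $X$ be a fiber of a flat projective family over a smooth curve, with a
relatively ample line bundle $\mathscr L$. Suppose that, for some $m>0$, the general fiber is a del Pezzo
surface with at worst Du Val singularities on which $\mathscr L$ restricts to $\OOO(-mK)$.
Then $X$ has a $\QQ$-Gorenstein smoothing.
\end{lemma}

\begin{proof}
Replace $\mathscr L$ by a high power, so that it embeds the fibers in $\PP^N$ and has no higher
cohomology on them. Let $\mathscr H$ be the open subset of the Hilbert scheme of $\PP^N$ formed by smooth
del Pezzo surfaces with $\OOO(1)\simeq\OOO(-mK)$. The embedding of a general fiber extends to a
smoothing of that fiber, since $H^1(-mK)=0$. So the general fiber, and hence $X$, lies in the
closure of $\mathscr H$. Thus $X$ is a fiber of an embedded family $\XX$ over a smooth curve whose other
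fibers belong to $\mathscr H$. The variety $\XX$ is normal. If $H$ is the hyperplane class, then
$mK_{\XX}+H$ is trivial on the generic fiber. All fibers are integral, so this divisor is linearly equivalent to a
combination of fibers. Hence $mK_{\XX}$ is Cartier.
\end{proof}

\begin{case}\label{seeds}
We need two elliptic curves with symmetries. On $\PP^1\times\PP^1$ consider the automorphism
$\alpha(x,y)=(y,x^{-1})$ of order $4$ and the anticanonical curve
\[
(x-x^{-1})+i\,(y-y^{-1})=0 .
\]
The left-hand side is multiplied by $-i$ under $\alpha$, and its critical values on the torus are
$\pm2\pm2i\ne0$. The curve meets the toric boundary only at the four corners and is smooth there.
So it is smooth and $\alpha$-invariant.

Next, let $\omega=e^{2\pi i/3}$, and put $x=b/c$, $y=c/a$, $z=a/b$ on $\PP^2_{a:b:c}$. The map
$\beta(x,y,z)=(y^{-1},z^{-1},x^{-1})$ is an automorphism of order $6$ of the blowup $S_6$ of $\PP^2$
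at the three coordinate points, and $\beta^2$ acts on $\PP^2$ itself. The equation
\[
(x-x^{-1})+\omega\,(y-y^{-1})+\omega^2(z-z^{-1})=0
\]
is multiplied by $-\omega^2$ under $\beta$. It defines a plane cubic through the coordinate points.
The substitution $a=u+v+w$, $b=u+\omega v+\omega^2w$, $c=u+\omega^2v+\omega w$ turns this cubic into
$uv^2+vw^2-2wu^2=0$, which is smooth. Its proper transform on $S_6$ is anticanonical.

We obtain five smooth del Pezzo surfaces $S_0$, each with a cyclic group $G$ of order $I$ and a smooth
$G$-invariant curve $\Gamma\in|-K_{S_0}|$:
\[
\begin{array}{c|ccccc}
I&1&2&3&4&6\\\hline
S_0&\PP^2&\PP^1\times\PP^1&\PP^2&\PP^1\times\PP^1&S_6\\
G&\{1\}&\langle\alpha^2\rangle&\langle\beta^2\rangle&\langle\alpha\rangle&\langle\beta\rangle\\
K_{S_0}^2/I&9&4&3&2&1
\end{array}
\]
In each case $G$ rotates the fan of $S_0$. So the points with non-trivial stabilizer lie in the torus and
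are finite in number. As $G$ preserves the translation-invariant $2$-form on the torus, the stabilizers act on the
tangent planes with determinant $1$. The identity of the torus is a fixed point on $\Gamma$.
Hence, for $I=2,3,4,6$, the branching indices of $\Gamma\to\Gamma/G$ are respectively
\begin{equation}\label{indices}
(2,2,2,2),\qquad(3,3,3),\qquad(2,4,4),\qquad(2,3,6).
\end{equation}
\end{case}

\begin{construction}\label{cones}
Fix an integer $d$ with $1\le d\le K_{S_0}^2/I$. Let $S$ be the blowup of $S_0$ at $K_{S_0}^2/I-d$ free
orbits on $\Gamma$, and keep the name $\Gamma$ for the proper transform. Then $\Gamma\sim-K_S$ is nef
and $\Gamma^2=Id>0$. The group $G$ acts on the anticanonical ring
$R=\bigoplus_{m\ge0}H^0(S,\OOO_S(m\Gamma))$ and fixes the section $s\in R_1$ defining $\Gamma$. By
Kawamata--Viehweg vanishing, $R/(s)=\bigoplus H^0(\Gamma,\OOO_\Gamma(m\Gamma))$.
Adjoin an invariant variable $w$ of degree $1$ and consider the flat family
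\[
\{s=tw\}/G\subset(\Proj R[w])/G\times\mathbb A^1_t .
\]
For $t\ne0$ its fiber is the anticanonical model of $S/G$, a del Pezzo surface with at worst Du Val singularities.
For $t=0$ it is $X:=\hat X/G$, where $\hat X$ is the projective cone over $(\Gamma,\OOO_\Gamma(\Gamma))$.
Lemma~\ref{limit}, applied to $\OOO(m)$ with $m$ sufficiently divisible, shows that $X$ has a
$\QQ$-Gorenstein smoothing.

The cone $\hat X$ is a log canonical del Pezzo surface with $\rho=1$ and $K^2=Id$, and its vertex is not
log terminal. The complement of the vertex is the total space of the normal bundle of $\Gamma$ in $S$.
There $G$ acts freely off the zero section, because stabilizers have determinant $1$.
So $\hat X\to X$ is \'etale in codimension one. Such maps preserve log canonicity and log
terminality in both directions \cite[Proposition 5.20]{KM}. Thus $X$ is a log canonical del Pezzo surface with
$\rho(X)=1$, $K_X^2=d$, and one non-log terminal point. Its other singularities are the points
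$\rA_{r-1}$, one for each index $r$ in \eqref{indices}.
\end{construction}

\begin{example}\label{hypersurfaces}
Let $d=1$ or $2$. Let $\phi$ be $x_1^2(x_1^2-x_2^2)$ or $x_1^2x_2^2$, and let $\psi(x_1,x_2)$ be a form
of degree $2d+4$ with a simple zero at each zero of $\phi$. Put
\[
X=\{z^2=y\,\phi+\psi\}\subset\PP(1,1,2d,d+2)_{x_1,x_2,y,z},\qquad o=(0:0:1:0).
\]
The charts $x_1=1$ and $x_2=1$ cover $X\setminus\{o\}$. In them one finds an $\rA_1$ point over each simple
zero of $\phi$, and no other singularities.

Near $o$, the surface $X$ is the quotient of $\{z^2=\phi+\psi\}\subset\mathbb A^3$ by a cyclic group acting
freely off the origin. By \cite[Proposition 5.20]{KM}, the point $o$ is log canonical, or log terminal, exactly when the pair
$(\mathbb A^2,\frac12B)$ is so at the origin, where $B=\{\phi+\psi=0\}$. On the blowup of the origin the crepant boundary is
$\Lambda+\frac12B'$, where $\Lambda$ is the new curve and $B'$ is the proper transform. Near any point of $\Lambda$ the curve $B'$ has at most two
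branches, each smooth and transversal to $\Lambda$. So this boundary is locally the average of two reduced
normal crossing divisors. Hence $o$ is log canonical and not log terminal.

By adjunction $-K_X=\OOO_X(d)$, so $X$ is a del Pezzo surface with $K_X^2=d$. Each linear form in $x_1,x_2$ vanishes
on an irreducible curve of $X$, and $\{x_2\phi\ne0\}$ is isomorphic to an open subset of $\mathbb A^2$.
Therefore $X$ is rational and $\rho(X)=1$.

For $d=1$, the surface $X$ is a sextic in $\PP(1,1,2,3)$. For $d=2$, the forms $x_1^2,x_1x_2,x_2^2,y,z$ embed it in
$\PP(1,1,1,2,2)$ as a complete intersection of degrees $2$ and $4$. In both cases general equations of the same
degrees define a smooth del Pezzo surface with $-K=\OOO(1)$. So $X$ has a $\QQ$-Gorenstein smoothing by
Lemma~\ref{limit}.
\end{example}

\section{Anticanonical divisors}\label{sect-anti}

\begin{lemma}\label{leaf}
Let $Y$ be a smooth projective rational surface and let $D\in|-K_Y|$ be non-reduced. Then $D$ is connected, and
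every component $A$ of multiplicity $1$ is a smooth rational curve meeting exactly one other component $B$.
Moreover, $A\cdot B=1$ and $B$ has multiplicity $2$.
\end{lemma}

\begin{proof}
The divisor $D$ is connected because $H^1(\OOO_Y(-D))=H^1(K_Y)=0$. By adjunction,
\[
A\cdot(D-A)=2-2p_a(A)\le2 .
\]
If $A$ meets a multiple component, that component already contributes at least $2$. Then the assertion
holds for $A$; in particular, $A$ meets nothing else in $D$. So the multiple components, together with
the components meeting them, are disjoint from the rest of $D$. By connectedness they make up all of $D$.
\end{proof}

The next proposition contains Theorem~\ref{inequality}. We use Notation~\ref{notation}.

\begin{proposition}\label{key}
Let $X$ be a rational log canonical del Pezzo surface with a non-log terminal point $o$, and suppose that
$h^0(-K_X)\ge d+1$. Then $h^0(-K_X)=d+1$. A general member of $|-K_Y|$ has the form
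\[
D=N_1+\dots+N_a+Z,\qquad a\ge1,
\]
where $Z$ is the fixed part, and the following hold.
\begin{enumerate}
\item $\Supp Z=\Supp\Delta=\eta^{-1}(o)$. In particular, the singular points other than $o$ are Du Val.
\item The $N_i$ are disjoint smooth rational curves with $N_i^2\ge0$.
\item Each $N_i$ meets exactly one exceptional curve $C_i$, and $N_i\cdot C_i=1$. The coefficient of
$C_i$ is $1$ in $\Delta$ and $2$ in $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \ref{rational}, the divisor $K_X$ is not Cartier at $o$. So every member of $|-K_X|$ passes through $o$.
By \eqref{bijection}, we have $Z\ge\Delta$, with strict inequality along each curve over $o$.
One of these curves has $\delta_A=1$, so $Z$ is non-reduced.

Since $h^0(-K_Y)>1$, the moving part $M=D-Z$ is non-zero. By Bertini's theorem it is a sum of distinct
irreducible curves $N_i$ not contained in $Z$. By Lemma~\ref{leaf} these curves are smooth, rational and
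pairwise disjoint. Each meets a single component $C_i$ of $Z$, which has multiplicity $2$, and $N_i\cdot C_i=1$.
As $M$ is nef, $N_i^2=M\cdot N_i\ge0$. Now
\[
P\cdot N_i=N_i^2+2-\delta_{C_i}\ \ge\ N_i^2+1=h^0(\OOO_{N_i}(M)).
\]
Since $P$ is nef and $P\cdot\Delta=0$, we obtain
\[
d=P\cdot D\ \ge\ P\cdot M\ \ge\ h^0(\OOO_M(M))\ \ge\ h^0(\OOO_Y(M))-1=h^0(-K_X)-1\ \ge\ d .
\]
So equality holds throughout. Thus $\delta_{C_i}=1$ and $P\cdot Z=0$, that is, $Z$ is exceptional.

The divisor $D$ is connected and each $N_i$ meets the rest of it in one point. Hence $Z$ is connected.
As $\eta^{-1}(o)\subset\Supp\Delta\subset\Supp Z$, this gives (i). Finally, an exceptional curve outside $Z$
is a $(-2)$-curve that is not a component of $D$, so it is disjoint from $D$. This completes (iii).
\end{proof}

\section{Smoothable del Pezzo surfaces}\label{sect-dP}

\begin{assumption}
For the rest of the paper, $X$ and $o$ satisfy the hypotheses of Theorem~\ref{main}, and $\XX\to\XD$ is a
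$\QQ$-Gorenstein smoothing. After shrinking $\XD$, the divisor $-K_{\XX}$ is relatively ample and
each $\XX_t$ with $t\ne0$ is a smooth del Pezzo surface of degree $d$. In particular, $d\in\{1,\dots,9\}$.
\end{assumption}

\begin{lemma}[cf.\ \cite{Manetti}]\label{semicontinuity}
We have $h^0(-K_X)\ge d+1$.
\end{lemma}

\begin{proof}
The sheaf $\OOO_{\XX}(-K_{\XX})$ is reflexive. So it is flat over $\XD$, and its restriction to $X$ is torsion free.
This restriction agrees with $\OOO_X(-K_X)$ on the smooth locus and therefore embeds in it.
Since $h^0(-K_{\XX_t})=d+1$, semicontinuity gives the claim.
\end{proof}

\begin{lemma}[cf.\ \cite{Fujisawa}]\label{irrational}
If $X$ is not rational, then it is as in case $1^o$.
\end{lemma}

\begin{proof}
Since $-K_Y$ is big, there is a rational curve fibration $\varphi\colon Y\to T$ with $g(T)\ge1$.
It does not factor through $X$, because $\rho(X)=1$. So some exceptional curve $C$ dominates $T$, and
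\[
0\le2p_a(C)-2=(1-\delta_C)\,C^2-(\Delta-\delta_CC)\cdot C\le0 .
\]
Hence $C$ is a smooth elliptic curve, $\delta_C=1$, and $C$ meets no other exceptional curve.
A fiber component $A$ meeting $C$ is therefore not exceptional, and
\[
-K_Y\cdot A>\Delta\cdot A\ge C\cdot A\ge1 .
\]
Components of singular fibers have $-K_Y\cdot A\le1$. So $A$ is a smooth fiber and $C\cdot A=1$.
Thus $Y$ is a $\PP^1$-bundle with negative section $C$, which is the only exceptional curve. If $C^2=-n$, then
$n=(K_Y+C)^2=d\le9$.
\end{proof}

\section{Proof of Theorem~\ref{main}: The fibration}\label{sect-fibrations}

\begin{case}\label{setup}
From now on $X$ is rational. By Lemma~\ref{semicontinuity}, Proposition~\ref{key} applies. We keep its
notation and put $N=N_1$, $C=C_1$, and $n=-C^2$. There are $\rho(Y)-2$ exceptional curves other than $C$, and
all of them are disjoint from $N$.

A $(-1)$-curve $E$ is not a component of $D$, and $D\cdot E=1$. So \emph{$E$ meets at most one component of
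$Z$, and such a component has multiplicity $1$ in $Z$.}
\end{case}

\begin{lemma}\label{pencil}
We have $N^2=0$.
\end{lemma}

\begin{proof}
Call the connected components of $\Supp(Z-2C)$ \emph{branches}. Each contains one neighbor of $C$.
By \eqref{adjunction}, the neighbors of a curve with $\delta=1$ have coefficients adding up to $2$.
So either there are at least three branches, or there are two and both neighbors of $C$ have $\delta=1$.
In the latter case each branch has at least two components. In both cases, after discarding any one branch,
the remaining branches contain at least two curves.

Suppose that $N^2>0$, and let $W$ be the union of all curves disjoint from $N$. By the Hodge index theorem
$W$ has at most $\rho(Y)-1$ components. So at most one of them is not exceptional.
Successively contract $(-1)$-curves disjoint from $N$ until none is left, and call the result $Y_0$.
If anything is contracted, then the non-exceptional component of $W$ is a $(-1)$-curve $E$, and all
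contracted curves lie in the connected component of $W$ containing $E$. By \ref{setup}, this component contains at most
one branch. The other branches are unaffected, so $Y_0$ contains at least two negative curves.

Hence $Y_0$ is neither $\PP^2$ nor a $\PP^1$-bundle. Every $K_{Y_0}$-negative extremal ray is then spanned by a
$(-1)$-curve \cite[Theorem 1.28]{KM}, and this curve meets $N$. Since $N$ is nef, the cone theorem shows that
$K_{Y_0}+N$ is nef. This contradicts $(K_{Y_0}+N)\cdot N=-2$.
\end{proof}

\begin{case}\label{ruling}
Thus $|N|$ defines a rational curve fibration $\varphi\colon Y\to\PP^1$. The curve $C$ is a section with
$\delta_C=1$, and all other exceptional curves are vertical. Every $N_i$ is a fiber and $P\cdot N=1$.
So $a=P\cdot D=d$, and
\begin{equation}\label{anticanonical}
-K_Y\sim dN+Z .
\end{equation}
Every fiber has a non-exceptional component, since it is not negative definite. Moreover, $\rho(Y)-2$ is
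both the number of vertical exceptional curves and the sum, over all fibers, of the number of components minus one.
Hence every fiber has \emph{exactly one} non-exceptional component.
\end{case}

\begin{lemma}\label{types}
Every singular fiber $F$ of $\varphi$ is of type $\mathrm{(I}_r)$ with $r\ge2$, or of type $\mathrm{(II)}$.
\end{lemma}

\begin{proof}
Write $m_A$ for the multiplicity of a component $A$ in $F$. We use (a) and (b) of \ref{fibers}.
The non-exceptional component $E$ is the only $(-1)$-curve in $F$, so $m_E\ge2$.
The section $C$ therefore meets an exceptional component of $F$, and this component lies in $Z$.
Since $F$ is connected, $E$ meets $Z$. By \ref{setup} it meets a single component $A$ of $Z$, of multiplicity $1$ in $Z$.
Then $A\subset F$, and by Lemma~\ref{leaf} the curve $A$ has a single neighbor $B$. Put $r=-A^2$. We have
\[
1=P\cdot F=m_E\,P\cdot E=m_E(1-\delta_A),
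\]
so \eqref{adjunction} gives
\begin{equation}\label{r}
r=m_E(2-\delta_B)\ge m_E .
\end{equation}

The components of $F$ outside $E\cup Z$ are $(-2)$-curves disjoint from $Z$. Let $\ell\ge0$ be their number.
By (a), the curve $E$ meets at most one of them. When $E$ is contracted, that one becomes a $(-1)$-curve meeting $A$,
and the argument repeats. So these curves form a chain attached to $E$ by one end. We contract $E$ and the
whole chain. This changes the self-intersection of $A$ to $\ell+1-r$ and leaves the other self-intersections unchanged.
By (a) we have $m_E=(\ell+1)m_A$.

If $A$ is now the whole fiber, then $\ell=r-1$ and $F$ is of type $\mathrm{(I}_r)$.

Otherwise $A$ is now the only $(-1)$-curve. So $r=\ell+2$, and $m_A\ge2$ by (b). Then \eqref{r} gives
$2(\ell+1)\le m_E\le\ell+2$. Hence
\[
\ell=0,\qquad r=m_E=m_A=2,\qquad\delta_A=\tfrac12,\qquad\delta_B=1 .
\]
As $m_A=2$, we have $B\ne C$, and $m_B=2$ by (a). Contract $A$, so that $B$ becomes the only $(-1)$-curve.
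By \eqref{adjunction}, the neighbors of $B$ other than $A$ have coefficients adding up to $3/2$, so there are at least
two of them. They lie in the fiber, since $B$ does not meet $C$. By (a) there are exactly two, $B'$ and $B''$, both of
multiplicity $1$. Contract $B$. Now only $B'$ and $B''$ can be $(-1)$-curves, so by (b) both are.
They meet, so they form the whole fiber, and $C$ meets one of them. Thus $F$ is of type $\mathrm{(II)}$.
\end{proof}

\begin{case}\label{list}
Let the singular fibers be $\mathrm{(I}_{r_1}),\dots,\mathrm{(I}_{r_k})$ and $k'$ fibers of type $\mathrm{(II)}$.
In a fiber $\mathrm{(I}_r)$, the neighbor of $C$ has coefficient $1-1/r$ in $\Delta$ and $1$ in $Z$.
In a fiber $\mathrm{(II)}$, it is a $(-2)$-curve with neighbors $C$ and $B$. Both have coefficient $1$ in $\Delta$ and
$2$ in $Z$. As $\Delta$ and $Z$ have degree zero on this $(-2)$-curve, it has the same two coefficients.
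So \eqref{adjunction} for $C$, and the intersection of \eqref{anticanonical} with $C$, give
\[
\sum_{i=1}^k\Bigl(1-\frac1{r_i}\Bigr)+k'=2,\qquad\qquad d=n+2-k-2k' .
\]
If $k'=2$, then $k=0$. If $k'=1$, then $(r_i)=(2,2)$. If $k'=0$, then $(r_i)$ is one of the four collections
\eqref{indices}. These are the configurations of fibers in cases $2^o$--$7^o$.
The singularities of $X$ and the number $\rho(Y)$ are read off from the graphs in \ref{fibers}.
The second equation gives $d=n-2$ in cases $2^o$--$4^o$, and $d=n-1$ in cases $5^o$--$7^o$.
Since $d\ge1$, we also get the lower bounds on $n$.
\end{case}

\section{Proof of Theorem~\ref{main}: The degrees}\label{sect-degrees}

\begin{lemma}\label{lattice}
In cases $2^o$, $3^o$, $5^o$, $6^o$, $7^o$ we have $d\le4$, $6$, $3$, $2$, $1$, respectively.
\end{lemma}

\begin{proof}
The vanishing cycles of the Du Val points of $X$ give an isometric map from the direct sum $L$ of the corresponding
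negative definite root lattices to $K_{\XX_t}^\perp\subset H_2(\XX_t,\ZZ)$. It is injective because $L$ is non-degenerate.
The target has rank $9-d$, while $L$ has rank $4$, $2$, $6$, $7$, $8$, respectively.

It remains to exclude $L=4\rA_1$ with $d=5$, and $L=2\rA_1$ with $d=7$. In these cases $L$ has finite index in
$K_{\XX_t}^\perp$. The latter has discriminant $d$, since $K_{\XX_t}$ is a primitive vector of a unimodular lattice.
So $d$ divides the discriminant of $L$. But $5\nmid16$ and $7\nmid4$.
\end{proof}

The last bound also follows from \cite[Theorem 8.5]{Hacking}. Here is a direct argument.

\begin{lemma}\label{nine}
In case $4^o$ we have $d\le8$.
\end{lemma}

\begin{proof}
Suppose that $d=9$, so that $n=11$ and $\XX_t\simeq\PP^2$. Embed the fibers of $\XX$ by $|-mK|$ with $m$ large and
divisible. In the Hilbert scheme, the $\XX_t$ with $t\ne0$ lie in one orbit of the projective linear group, and
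$X$ lies in the boundary of that orbit. So the orbit of $X$ has smaller dimension, and
\[
\dim\Aut(X)>\dim\Aut(\PP^2)=8 .
\]

In each of the two singular fibers, contract the four components disjoint from $C$. We get the Hirzebruch
surface $\FF_n$. On $\FF_n\setminus C$ we use the usual charts $(x,y)$ and $(1/x,\,y/x^n)$, where $x$ is a coordinate on the base.
By the graph $\mathrm{(II)}$, the four points blown up in one fiber are consecutive infinitely near points of a smooth curve germ
simply tangent to that fiber. To give them is the same as to give a $3$-jet
\[
x-x_0=c\,(y-y_0)^2+c'(y-y_0)^3,\qquad c\ne0 .
\]
Pairs of such jets in distinct fibers form a variety of dimension $8$.

The group $\Aut(\FF_n)$ acts transitively on this variety. Indeed, first move the fibers to $x=0$ and $x=\infty$.
At $x=0$, the substitution $y\mapsto y+y_0+bx$ replaces $y_0$ by $0$ and $c'$ by $c'+2bc^2$.
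So a substitution $y\mapsto y+p(x)$ with $\deg p\le n$ achieves $y_0=c'=0$ for both jets: we use the two lowest
coefficients of $p$ at $0$ and the two highest at $\infty$. Finally, $(x,y)\mapsto(\lambda x,\mu y)$ multiplies the two
coefficients $c$ by $\mu^2\lambda^{-1}$ and $\mu^2\lambda^{1-2n}$, so both can be made equal to $1$.

The identity component of $\Aut(X)$ acts on $Y$ and preserves every negative curve. It therefore embeds in the stabilizer of
our pair of jets. Since $\dim\Aut(\FF_n)=n+5$, we get $\dim\Aut(X)\le n+5-8=8$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{irrational} settles the irrational case. In the rational case, \ref{ruling} gives the fibration,
\ref{list} gives the table apart from the upper bounds on $n$, and Lemmas~\ref{lattice} and~\ref{nine} give those bounds.

For the converse, the surfaces of Sect.~\ref{sect-examples} satisfy the hypotheses of the theorem, so they appear in the
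table. The row is determined by the Du Val points and by whether $X$ is rational, and $n$ is determined by $d$.
Construction~\ref{cones} with $I=1,2,3,4,6$ gives cases $1^o$, $2^o$, $5^o$, $6^o$, $7^o$, respectively, with all the listed values of $n$.
Example~\ref{hypersurfaces} gives cases $3^o$ and $4^o$ with $n=3,4$.
\end{proof}

\end{document}
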